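\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\newcommand\Fcal{\mathscr{F}}
\newcommand\Hcal{\mathscr{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand\SCH{\mathrm{SCH}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\MRP{\mathrm{MRP}}

\keywords{minimal walks, MRP, PFA, trace reflection}
\subjclass[2020]{03E05, 03E57}

\title[Trace reflection from MRP]
{A simpler proof of trace reflection from the Set Mapping Reflection Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore showed that, under $\MRP$, any $\omega_1$ stationary subsets of a
non-reflecting set of ordinals of countable cofinality trace reflect
simultaneously.
This note gives a simpler proof.
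It uses a set mapping which is open by the form of its definition, so that
the continuity of the trace function is not needed.
Walks enter only through one short induction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta \geq \omega_2$ be a regular cardinal and let
$S^\omega_\theta = \{\alpha < \theta : \cf(\alpha) = \omega\}$.
A set $X \subseteq \theta$ \emph{reflects at} an ordinal $\delta < \theta$
of uncountable cofinality if it meets every club in $\delta$.
Foreman, Magidor, and Shelah \cite{FMS} proved from Martin's Maximum that any
$\omega_1$ stationary subsets of $S^\omega_\theta$ reflect at a common
ordinal of cofinality $\omega_1$.
The Proper Forcing Axiom, on the other hand, is compatible with a stationary
subset of $S^\omega_{\omega_2}$ which reflects nowhere \cite{Beaudoin}.

Moore found a substitute, \emph{trace reflection}, which asks only that $X$
meet a walk between two points of each club in $\delta$.
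He derived it from the Set Mapping Reflection Principle ($\MRP$), which
follows from $\PFA$ \cite{MRP}.

\begin{thm}[Moore \cite{Prikry}]\label{main}
Assume $\MRP$.
Let $\vec C$ be a $C$-sequence on $\theta$ which avoids a non-reflecting
stationary set $\Omega \subseteq S^\omega_\theta$, and let $\Fcal$ be a family
of $\omega_1$ stationary subsets of $\Omega$.
Then all members of $\Fcal$ trace reflect with respect to $\vec C$ at a
single $\delta < \theta$ of cofinality $\omega_1$.
\end{thm}

He used this to show that $\MRP$ fails after Prikry forcing and to restrict
how the Singular Cardinals Hypothesis ($\SCH$) could fail under $\MRP$.
Viale \cite{Viale}, building on that work, proved that $\MRP$ implies $\SCH$;
see also \cite{covering}.
I know of no proof of Theorem \ref{main} in the literature other than Moore's.

Moore's set mapping places a condition on the walk to $\sup N$, where $N$ is
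a countable set of ordinals.
To see that it is open, he proves that the trace can only grow when a limit
destination is lowered slightly, and he admits sets with a last element
through a separate clause.
To see that it is stationary, he approximates a point of the given
stationary set from below by suprema of members of a club.
The mapping used here places the condition on the walks to \emph{all ordinals
just below} $\sup N$.
Such a condition is open whatever the walks do, and it holds as soon as
$\sup N$ belongs to the given stationary set.
The continuity lemma, the separate clause, and the approximation are then
all unnecessary.

The outline of the argument remains Moore's: apply $\MRP$ once, and use a
stationary partition of $\omega_1$ to decide which member of $\Fcal$ a model
attends to.
The new mapping is patterned on the one with which he refuted
$\square(\kappa)$ in \cite[\S6]{MRP}, where $\sup N$ is kept out of a closed
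set.
Choosing $\sup N$ inside a prescribed stationary set is a standard device,
used with $\MRP$ in \cite{Viale}.

Section \ref{walks} defines trace reflection and proves the one fact about
walks that we need.
Section \ref{mapping} recalls $\MRP$, and Section \ref{result} proves the
theorem.
Throughout, $\theta \geq \omega_2$ is regular, as is implicit in the statement
in \cite{Prikry}, and limit ordinals are nonzero.
Other notation follows \cite{Jech}.

\section{Walks and Trace Reflection}
\label{walks}

A \emph{$C$-sequence} $\vec C = \langle C_\beta : \beta < \theta \rangle$
assigns a club $C_\beta \subseteq \beta$ to each limit $\beta$ and has
$C_{\beta+1} = \{\beta\}$.
It \emph{avoids} $X$ if $C_\beta \cap X = \emptyset$ for all limit $\beta$.
The \emph{trace} of Todor\v{c}evi\'{c}'s walk \cite{Todorcevic} from $\beta$ to
$\gamma$ is given by $\tr(\beta,\beta) = \emptyset$ and
\[
\tr(\gamma,\beta) = \{\beta\} \cup \tr(\gamma,\min(C_\beta \setminus \gamma))
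\qquad (\gamma < \beta).
\]
As in \cite{Prikry}, the destination is left out.
A set $X \subseteq \theta$ \emph{trace reflects at} an ordinal
$\delta < \theta$ of uncountable cofinality if every club $D \subseteq \delta$
contains some $\gamma < \beta$ with $\tr(\gamma,\beta) \cap X \neq \emptyset$.

Consider the ordinals that can be reached from $\beta$ without passing
through $X$:
\[
K(X,\beta) = \{\gamma < \beta : \tr(\gamma,\beta) \cap X = \emptyset\}.
\]
They cannot accumulate at an avoided point of $X$.
This is a weak form of a standard property of walks
(compare the second half of \cite[Fact 2.1]{Prikry}).

\begin{fact}\label{bounded}
If $\vec C$ avoids $X$, $\alpha \in X$ is a limit ordinal, and
$\alpha \leq \beta < \theta$, then $K(X,\beta) \cap \alpha$ is bounded in
$\alpha$.
\end{fact}

\begin{proof}
Induct on $\beta$.
If $\beta = \alpha$, then $\beta \in X$ and $K(X,\beta)$ is empty.
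If $\beta > \alpha$, then $C_\beta \cap \alpha$ is bounded in $\alpha$, because
$C_\beta$ is a singleton or a closed set omitting $\alpha$.
So for all large $\gamma < \alpha$ the walk from $\beta$ to $\gamma$ first steps
to $\beta' = \min(C_\beta \setminus \alpha)$, and
$\gamma \in K(X,\beta)$ implies $\gamma \in K(X,\beta')$.
Apply the inductive hypothesis to $\beta'$.
\end{proof}

In the notation of \cite{Prikry}, trace reflection at $\delta$ reads
$X \cap \delta \in \Hcal(\vec C \restriction \delta)$, and the term is reserved
for $X \in \Hcal(\vec C)$, that is, for sets with the same property at
$\delta = \theta$.
Avoided stationary sets qualify: given a club $D \subseteq \theta$, apply
Fact \ref{bounded} to a limit point $\alpha \in X$ of $D$ and any
$\beta \in D$ above $\alpha$.

\section{The Set Mapping Reflection Principle}
\label{mapping}

Let $\chi = (2^\theta)^+$, and write $[\theta]^\omega$ for the set of countable
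subsets of $\theta$.
A set $\Sigma \subseteq [\theta]^\omega$ is \emph{open} if each $N \in \Sigma$
has a finite subset $x$ such that every $Y \in [\theta]^\omega$ with
$x \subseteq Y \subseteq N$ is in $\Sigma$.
For a countable $M \prec H(\chi)$ containing $\theta$, it is
\emph{$M$-stationary} if it meets $E \cap M$ for every club
$E \subseteq [\theta]^\omega$ belonging to $M$.
We use the following instance of $\MRP$ \cite{MRP}.

\begin{quote}
Suppose that an open $M$-stationary set $\Sigma(M) \subseteq [\theta]^\omega$ is
given for each $M$ in a club of countable elementary submodels of $H(\chi)$.
Then this club contains a continuous $\in$-chain
$\langle N_\nu : \nu < \omega_1 \rangle$ such that, for each limit $\nu$,
we have $N_\mu \cap \theta \in \Sigma(N_\nu)$ for all large $\mu < \nu$.
\end{quote}
Such a chain is a \emph{reflecting sequence} for $\Sigma$.

Two textbook facts will also be used (see \cite[Chapter 8]{Jech}).
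First, $\omega_1$ splits into $\omega_1$ stationary sets.
Removing a countable set from each piece, we obtain a function
$f : \omega_1 \to \omega_1$ which takes every value on a stationary set and
satisfies $f(\nu) < \nu$ for $\nu > 0$.
Second, if $X \subseteq S^\omega_\theta$ is stationary, then every club
$E \subseteq [\theta]^\omega$ has an element with supremum in $X$.
(Take $F : [\theta]^{<\omega} \to \theta$ such that $E$ contains all countably
infinite $F$-closed sets, choose an $F$-closed $\alpha \in X$, and close a
countable cofinal subset of $\alpha$ under $F$.)

\section{The main result}
\label{result}

We now prove Theorem \ref{main}, with $\Fcal$ enumerated as
$\langle \Omega_\xi : \xi < \omega_1 \rangle$.

\begin{thm*}
Assume $\MRP$.
If $\Omega_\xi \subseteq S^\omega_\theta$ $(\xi < \omega_1)$ are stationary
sets avoided by $\vec C$, then they all trace reflect at a single
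$\delta < \theta$ of cofinality $\omega_1$.
\end{thm*}

\begin{proof}
For countable $M \prec H(\chi)$ containing $\theta$ and
$\langle \Omega_\xi : \xi < \omega_1 \rangle$, put
\[
X_M = \Omega_{f(M \cap \omega_1)}, \qquad
K_M = K(X_M, \sup(M \cap \theta)),
\]
\[
\Sigma(M) = \{N \in [\theta]^\omega :
K_M \cap \sup N \subseteq \eta \text{ for some } \eta \in N\}.
\]
This set is open, since an $\eta$ which works for $N$ works for every subset
of $N$ containing $\eta$.

\begin{claim}
Each $\Sigma(M)$ meets $E \cap M$ for every club $E \in M$.
\end{claim}

\begin{proof}
As $f$ is regressive, $X_M \in M$.
By elementarity some $N \in E \cap M$ has $\sup N \in X_M$.
By Fact \ref{bounded}, $K_M \cap \sup N$ is bounded in $\sup N$, so
$N \in \Sigma(M)$.
\end{proof}

Take a reflecting sequence $\langle N_\nu : \nu < \omega_1 \rangle$ for $\Sigma$.
The ordinals $\beta_\nu = \sup(N_\nu \cap \theta)$ increase strictly and
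continuously to some $\delta < \theta$ of cofinality $\omega_1$.
Given $\xi < \omega_1$ and a club $D \subseteq \delta$, the set
\[
Z = \{\nu < \omega_1 : N_\nu \cap \omega_1 = \nu \text{ and }
\beta_\nu \text{ is a limit point of } D\}
\]
is a club in $\omega_1$.
Choose a limit point $\nu$ of $Z$ with $f(\nu) = \xi$, and then
$\mu \in Z \cap \nu$ with $N_\mu \cap \theta \in \Sigma(N_\nu)$.
Since $N_\mu \cap \theta$ has no largest element, this says that
$K_{N_\nu} = K(\Omega_\xi,\beta_\nu)$ is bounded below $\beta_\mu$.
But $D$ is unbounded below $\beta_\mu$, so some $\gamma \in D \cap \beta_\mu$
lies outside $K(\Omega_\xi,\beta_\nu)$.
Thus $\gamma < \beta_\nu$ are in $D$ and $\tr(\gamma,\beta_\nu)$ meets
$\Omega_\xi$.
\end{proof}

\section{Concluding remarks}

Section \ref{result} uses nothing about the sets $K(\Omega_\xi,\beta)$ beyond
Fact \ref{bounded}.
Writing $K_{\xi,\beta}$ in their place, the same proof gives a statement in
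which walks do not appear.

\begin{thm}
Assume $\MRP$.
For $\xi < \omega_1$ and $\beta < \theta$, let
$\Omega_\xi \subseteq S^\omega_\theta$ be stationary and let
$K_{\xi,\beta} \subseteq \beta$ have no limit point in $\Omega_\xi \cap \beta$.
Then there is a $\delta < \theta$ of cofinality $\omega_1$ such that, for each
$\xi$, every club in $\delta$ contains some $\gamma < \beta$ with
$\gamma \notin K_{\xi,\beta}$.
\end{thm}

In particular, each member of $\Fcal$ in Theorem \ref{main} may be given its
own $C$-sequence.
It is also enough that the member contain no limit point of any $C_\beta$
below $\beta$, since the proof of Fact \ref{bounded} uses only this.

\end{document}
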